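\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\title{Exotic diffeomorphisms and the two orientations of a 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cp{\mathbb{CP}^2}
\newcommand\cpbar{\overline{\mathbb{CP}^2}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\qq{\mathbb{Q}}
\newcommand\cc{\mathbb{C}}
\newcommand\zc{{Z^\circ}}
\newcommand\zbar{\overline{Z}}
\newcommand\calb{\mathcal{B}}
\newcommand\calbbar{\overline{\mathcal{B}}}
\newcommand\calt{\mathcal{T}}
\newcommand\id{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
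\begin{abstract}
We construct a diffeomorphism of a punctured, simply connected 4-manifold which is topologically isotopic to the identity, but which changes the smooth isotopy class of every homologically essential slice disk of every knot. The obstruction is an adjunction inequality for diffeomorphisms with nonzero Seiberg--Witten invariants for both orientations. It involves neither the boundary of a surface nor its self-intersection.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies what gauge theory can detect when it is applied to both orientations of a simply connected $4$-manifold at once. A symplectic manifold with $b_1=0$ and $b^+>1$ has nonzero Seiberg--Witten invariants by Taubes \cite{Taubes} and nonzero Donaldson invariants by Sivek \cite{Sivek}, but these theorems concern only the symplectic orientation. It is an open question, going back to Kotschick \cite{Kotschick1,Kotschick2}, whether a simply connected manifold with $b^\pm>1$ can have nonzero invariants for both. Yasui \cite{Yasui} showed that such a manifold, under parity assumptions, would contain no homologically essential PL sphere. It would therefore need $1$-handles, answering \cite[Problem 4.18]{Kirby}.

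We do not settle these questions for closed manifolds. We settle their one-parameter analogues, in which the manifold is replaced by a diffeomorphism.

Given a closed, oriented $4$-manifold $Z$, we write $\zbar$ for $Z$ with its orientation reversed and $\zc$ for the complement of an open ball. By a \emph{surface} in $\zc$ we mean a compact, connected, oriented, smoothly and properly embedded surface with nonempty boundary. It is \emph{essential} if its class in $H_2(\zc,\partial\zc;\zz)\cong H_2(Z;\zz)$ is nonzero. Diffeomorphisms of $\zc$ are the identity near the boundary, and isotopies in $\zc$ fix the boundary.

\begin{theorem}
\label{thm:main}
Let $Z=p\cp\#q\cpbar$, where $p$ and $q$ are sufficiently large multiples of $4$ and $\frac{2}{3}\leq\frac{p}{q}\leq\frac{3}{2}$. There are diffeomorphisms $f_0=\id,f_1,f_2,\dots$ of $\zc$, all topologically isotopic to the identity, with the following property. If $\Sigma\subset\zc$ is any essential surface, and $f_i(\Sigma)$ is smoothly isotopic to $f_j(\Sigma)$ for some $i<j$, then
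\[ -\chi(\Sigma)>j. \]
In particular, for every knot in $S^3$ and every essential slice disk $D\subset\zc$ for that knot, no two of the disks $f_i(D)$ are smoothly isotopic.
\end{theorem}

Every knot bounds an essential disk in $\zc$, and the point of the theorem is that the $f_i$ are chosen before the knot. Exotic diffeomorphisms of manifolds like these were discovered by Ruberman \cite{Ruberman}, and Baraglia \cite{Baraglia} showed that a diffeomorphism with nonzero Seiberg--Witten invariant moves any closed surface which violates the adjunction inequality. One can apply this to a slice disk by capping it off with a Seifert surface. But a given diffeomorphism has only finitely many basic classes, so that argument gives no information about disks in a given class once the genus of the knot is large.

Recall that a \emph{knot trace} is a $4$-ball with one $2$-handle attached, or equivalently a regular neighborhood of a PL sphere with one cone point. Yasui \cite{Yasui} asked whether every closed, simply connected $4$-manifold with $b_2>0$ contains a homologically essential one. For diffeomorphisms the answer is no:

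\begin{corollary}
\label{cor:traces}
The extension of $f_1$ to $Z$ is not smoothly isotopic to any diffeomorphism which restricts to the identity on a homologically essential knot trace.
\end{corollary}

These results follow from the next two theorems. Let $\calt(Z)$ be the group of orientation-preserving diffeomorphisms of $Z$ which act trivially on homology. Each $f\in\calt(Z)$ has a finite set $\calb(f)\subset H^2(Z;\zz)$ of mod $2$ Seiberg--Witten basic classes, defined in Section \ref{sec:background}. Regarding $f$ as a diffeomorphism of $\zbar$ gives a second set $\calbbar(f)$.

\begin{theorem}
\label{thm:adjunction}
Let $Z$ be closed and simply connected, with $b^+(Z)$ and $b^-(Z)$ positive multiples of $4$. Let $f,g\in\calt(Z)$ be supported in the interior of $\zc$, and suppose that $K\in\calb(f)$ and $L\in\calbbar(g)$. If a surface $\Sigma\subset\zc$ is smoothly isotopic to both $f(\Sigma)$ and $g(\Sigma)$, then
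\[ |K\cdot\Sigma|+|L\cdot\Sigma|\leq\max\big(0,-2\chi(\Sigma)\big). \]
\end{theorem}

\begin{theorem}
\label{thm:both}
Let $Z$ be as in Theorem \ref{thm:main}. For every $N\geq0$ there is an $f\in\calt(Z)$ with nonzero Seiberg--Witten invariants for both orientations, such that every nonzero $\alpha\in H_2(Z;\zz)$ satisfies $|K\cdot\alpha|>N$ for some $K\in\calb(f)$.
\end{theorem}

The strategy for Theorem \ref{thm:adjunction} comes from Yasui \cite{Yasui}, who doubled a PL sphere in $X$ to obtain a smooth sphere in $X\#\overline{X}$ and then applied Bauer's connected sum theorem \cite{Bauer}. We apply this idea to a family over the $2$-torus, in which $f$ and $g$ act independently on the two halves of $Z\#\zbar$. No closed, simply connected manifold is known to satisfy the hypotheses of that argument for both orientations. Diffeomorphisms which do are available because they can be composed, and their invariants add. We build ours from the examples of Ruberman \cite{Ruberman} and Baraglia and Konno \cite{BK-gluing}.

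Section \ref{sec:background} collects the facts we need about families. In Section \ref{sec:torus} we show that the family over the torus has a nonzero Bauer--Furuta invariant, and in Section \ref{sec:adjunction} we use it to prove Theorem \ref{thm:adjunction}. Section \ref{sec:both} contains the proof of Theorem \ref{thm:both}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:traces}, and explain what is missing in the closed case.

\section{Background on invariants of families}
\label{sec:background}

\subsection{Seiberg--Witten invariants of diffeomorphisms}

Let $X$ be closed, oriented and simply connected, with $b^+(X)\geq3$. We identify a spin$^c$ structure on $X$ with its first Chern class $K$. The Dirac operator has complex index $a(K)=(K^2-\sigma(X))/8$, and the Seiberg--Witten moduli space has expected dimension
\[ d(K)=2a(K)-b^+(X)-1. \]

Suppose that $d(K)=-1$ and that $f$ is an orientation-preserving diffeomorphism fixing $K$. Counting monopoles in the fibers of the mapping torus of $f$ defines an invariant $SW(f,K)\in\zz/2$ \cite{Ruberman,BK-gluing}. It depends only on the isotopy class of $f$, and it satisfies
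\[ SW(fg,K)=SW(f,K)+SW(g,K),\qquad SW(f,-K)=SW(f,K). \]

\begin{definition}
For $f\in\calt(X)$, let $\calb(f)$ be the set of $K$ with $d(K)=-1$ and $SW(f,K)=1$.
\end{definition}

This set is finite, by the usual a priori estimates applied to a compact path of metrics. Additivity and naturality give
\begin{equation}
\label{eq:additive}
\calb(fg)=\calb(f)\,\triangle\,\calb(g),\qquad \calb(\phi f\phi^{-1})=\phi_*\calb(f),
\end{equation}
where $\triangle$ is the symmetric difference and $\phi$ is any orientation-preserving diffeomorphism. The same formulas hold for $\calbbar$.

Let $\rho$ be the diffeomorphism of $S^2\times S^2$ which reflects both factors, isotoped so that it is the identity on a ball. We will use one case of Baraglia and Konno's gluing formula.

\begin{theorem}[\cite{BK-gluing}]
\label{thm:gluing}
Let $X$ be closed and simply connected with $b^+(X)>1$, and suppose that $d(K)=0$. Extend $K$ by zero to $X\#(S^2\times S^2)$. Then
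\[ SW(\id_X\#\rho,K)\equiv SW_X(K)\pmod2. \]
\end{theorem}

\subsection{Bauer--Furuta invariants of families}

Let $E\to B$ be a bundle of closed, simply connected $4$-manifolds over a closed manifold, with a fiberwise spin$^c$ structure $K$. A finite-dimensional approximation of the monopole map \cite{BF,BK-families} is a fiberwise based, $U(1)$-equivariant map
\[ F:S^V\to S^W \]
between the fiberwise one-point compactifications of two vector bundles over $B$. These split as $V=V_\cc\oplus V_\rr$ and $W=W_\cc\oplus W_\rr$, where $U(1)$ acts by scalars on the complex summands and trivially on the real ones. We have
\[ \operatorname{rank}_\cc V_\cc-\operatorname{rank}_\cc W_\cc=a(K),\qquad W_\rr=V_\rr\oplus H^+, \]
and $F$ restricts to the inclusion on $V_\rr$. The stable homotopy class of $F$ is the families Bauer--Furuta invariant. It does not depend on the fiberwise metric.

\begin{definition}
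The family $(E,K)$ is \emph{null} if, after forgetting the $U(1)$ action, the map $F$ is stably nullhomotopic through fiberwise based maps.
\end{definition}

Suppose that for some fiberwise metric the Seiberg--Witten equations have no solutions, reducible or irreducible, on any fiber. Then the proper monopole map stays a positive distance from zero. Its sufficiently large approximations therefore miss the zero section, and the family is null.

We need two further results. The first recovers $SW(f,K)$ from $F$.

\begin{proposition}[\cite{BK-families}]
\label{prop:recover}
Let $E\to S^1$ be the mapping torus of $f\in\calt(X)$, where $b^+(X)\geq3$, and suppose that $d(K)=-1$. Let $y$ be a section of $W_\rr\smallsetminus V_\rr$. After an equivariant perturbation making $F$ transverse to $y$, the preimage $F^{-1}(y)$ is a finite union of free $U(1)$-orbits, and their number is $SW(f,K)$ modulo $2$.
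\end{proposition}

The second is Tomlin's extension to families of Bauer's connected sum theorem.

\begin{theorem}[\cite{Bauer,Tomlin}]
\label{thm:sum}
Let $E_1$ and $E_2$ be spin$^c$ families over $B$ as above, each containing a product subfamily $B\times D^4$ over which the spin$^c$ structure is a product. The Bauer--Furuta invariant of their fiberwise connected sum along these balls is the fiberwise smash product of the invariants of $E_1$ and $E_2$.
\end{theorem}

\section{A family over the torus}
\label{sec:torus}

Let $Z,f,g,K,L$ be as in Theorem \ref{thm:adjunction}, and view $Z\#\zbar$ as the double of $\zc$. The diffeomorphisms $f\#\id$ and $\id\#g$ have disjoint supports, so they commute and define a bundle
\[ Z\#\zbar\longrightarrow E_{f,g}\longrightarrow T^2. \]

Choose a lift of $f$ to the spin$^c$ structure $K$. Over the ball $Z\smallsetminus\zc$ this lift is a gauge transformation, which extends over $Z$, so we can correct the lift to be the identity there. Do the same for $g$ and $L$. Then $E_{f,g}$ carries the fiberwise spin$^c$ structure $K\#L$. It is the fiberwise connected sum of the mapping tori of $f$ and $g$, pulled back along the two projections $T^2\to S^1$. This section is devoted to the following.

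\begin{proposition}
\label{prop:not-null}
The family $(E_{f,g},K\#L)$ is not null.
\end{proposition}

We first examine one mapping torus. Let $F:S^V\to S^W$ be the approximation associated to $f$ and $K$. Complex vector bundles over the circle are trivial, and so is $H^+$ because $f$ acts trivially on cohomology. After stabilizing we may assume that $V_\rr$ is trivial as well. We can thus regard $V$ and $W$ as fixed representations of $U(1)$, and take the section $y$ of Proposition \ref{prop:recover} to be constant.

The manifold $S^1\times V$ is parallelized by translations, and a basis of $W$ frames the normal bundle of $F^{-1}(y)$. So $F^{-1}(y)$ is stably framed. Let $\eta\in\Omega_1^{\mathrm{fr}}$ be the class of a circle with its rotation-invariant framing. The next lemma is a parametrized form of a computation of Bauer \cite{Bauer}.

\begin{lemma}
\label{lem:eta}
The framed manifold $F^{-1}(y)$ represents $\eta$.
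\end{lemma}

\begin{proof}
Since $d(K)=-1$, we have $a(K)=b^+(Z)/2$, which is even. By Proposition \ref{prop:recover}, the preimage is an odd number of free orbits. As $2\eta=0$, it is enough to show that each of them represents $\eta$.

Write $\gamma(t)=(b,t\cdot v)$ for such an orbit, where $t\in U(1)$. Let $R_V(t)$ and $R_W(t)$ be the matrices by which $t$ acts on $\rr\oplus V=T(S^1\times V)$ and on $W$. Choose vectors $n_1,\dots,n_m$ at $\gamma(1)$ which $dF$ sends to the chosen basis of $W$. Let $M$ be the invertible matrix whose columns are $\dot\gamma(1),n_1,\dots,n_m$.

Equivariance gives $dF_{\gamma(t)}\circ R_V(t)=R_W(t)\circ dF_{\gamma(1)}$. The tangent vector to the orbit at $\gamma(t)$, followed by the normal framing there, is therefore given by the columns of
\[ R_V(t)\cdot M\cdot\big(1\oplus R_W(t)^{-1}\big). \]
Scalar multiplication on $\cc^k$ represents $k$ in $\pi_1(SO)=\zz/2$, so this loop of matrices represents
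\[ \operatorname{rank}_\cc V_\cc-\operatorname{rank}_\cc W_\cc=a(K)\equiv0\pmod2. \]
The loop is thus nullhomotopic. Hence the stable framing of the orbit agrees, up to a constant change of basis, with the one given by its rotation-invariant vector field.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:not-null}]
Let $F':S^{V'}\to S^{W'}$ and $y'$ be the corresponding data for $g$ and $L$ on $\zbar$. Lemma \ref{lem:eta} applies to them too, since $b^+(\zbar)=b^-(Z)$ is a positive multiple of $4$. By Theorem \ref{thm:sum}, the invariant of $E_{f,g}$ is represented over $(b,b')\in T^2$ by $F_b\wedge F'_{b'}$. This map is transverse to $(y,y')$, with preimage
\[ F^{-1}(y)\times(F')^{-1}(y')\subset T^2\times V\times V'. \]
The preimage carries the product framing, so it represents $\eta^2$, which is the nonzero element of $\Omega_2^{\mathrm{fr}}$.

If the family were null, then after a further stabilization we could make a nullhomotopy transverse to $(y,y')$. Its preimage would be a compact framed $3$-manifold bounding this surface, which is impossible.
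\end{proof}

\section{Proof of Theorem \ref{thm:adjunction}}
\label{sec:adjunction}

We will contradict Proposition \ref{prop:not-null} using a fiberwise version of the neck-stretching argument of Kronheimer and Mrowka \cite{KM-thom}; compare \cite{Baraglia}. We include the proof because we need all solutions to disappear, and not merely their count.

\begin{lemma}
\label{lem:vanishing}
Let $(E,K)$ be a spin$^c$ family over a closed manifold $B$. Suppose that $E$ contains a subbundle of closed, connected, oriented surfaces $S_b\subset E_b$ of self-intersection zero, with
\[ |K\cdot S_b|>\max\big(0,-\chi(S_b)\big). \]
Then $(E,K)$ is null.
\end{lemma}

\begin{proof}
Let $Y_b\to S_b$ be the unit normal circle bundle, identified with the boundary of a fiberwise tubular neighborhood. Choose a constant curvature metric of area $1$ on $S_b$. Choose also a flat connection form $\theta_b$ on $Y_b$ with integral $1$ over the circle fibers, which exists because the Euler number is zero. The spaces of such choices are contractible, so we can make them smoothly in $b$. They give $Y_b$ a metric of volume $1$ which is locally a product, with scalar curvature $4\pi\chi(S_b)$ and $|\theta_b|=1$.

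Extend this to a fiberwise metric on $E$ which is cylindrical near $Y_b$, and insert a neck $[0,T]\times Y_b$ into each fiber. Write $n=\max(0,-\chi(S_b))$, and let $s_-$ be the negative part of the scalar curvature.

Suppose that $(A,\psi)$ solves the unperturbed Seiberg--Witten equations on some fiber, where $A$ is a connection on the determinant line. The Weitzenb\"ock formula gives the standard bound $\|F_A^+\|^2\leq\frac18\|s_-\|^2$, in which all norms are $L^2$ norms. We also have $\|F_A^+\|^2-\|F_A^-\|^2=4\pi^2K^2$, and so
\[ \|F_A\|^2\leq\tfrac14\|s_-\|^2-4\pi^2K^2\leq4\pi^2n^2T+C. \]
Since $B$ is compact, the constant $C$ is independent of both $b$ and $T$.

On the other hand, $K|_{Y_b}$ is pulled back from $S_b$ and $\theta_b$ is closed. Each slice of the neck therefore satisfies
\[ \left|\int_{\{t\}\times Y_b}F_A\wedge\theta_b\right|=2\pi|K\cdot S_b|. \]
The Cauchy--Schwarz inequality now gives $\|F_A\|^2\geq4\pi^2(K\cdot S_b)^2T$. As $|K\cdot S_b|>n$, the two bounds are incompatible for large $T$. For such $T$ no fiber has a solution, and the family is null.
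\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjunction}]
Arrange that $\Sigma$ is a product in a collar of $\partial\zc$. By isotopy extension we can change $f$ and $g$, separately and keeping them the identity near $\partial\zc$, so that $f(\Sigma)=g(\Sigma)=\Sigma$. This does not affect $\calb(f)$ or $\calbbar(g)$. Both maps preserve the orientation of $\Sigma$, since it is connected and they fix its boundary.

Let $S\subset Z\#\zbar$ be the double of $\Sigma$. It is closed, connected and oriented, and $\chi(S)=2\chi(\Sigma)$. If $\alpha\in H_2(Z;\zz)$ is the class of $\Sigma$, then $[S]=(\alpha,-\alpha)$ in $H_2(Z;\zz)\oplus H_2(\zbar;\zz)$. Thus
\[ S\cdot S=0,\qquad (K\#L)\cdot S=K\cdot\Sigma-L\cdot\Sigma. \]
Since $-L$ also belongs to $\calbbar(g)$, we may choose the sign of $L$ so that
\[ |(K\#L)\cdot S|=|K\cdot\Sigma|+|L\cdot\Sigma|. \]

Each of $f\#\id$ and $\id\#g$ preserves the oriented surface $S$, so $S$ defines a subbundle of $E_{f,g}$. This family is not null, by Proposition \ref{prop:not-null}. Lemma \ref{lem:vanishing} therefore gives $|(K\#L)\cdot S|\leq\max(0,-2\chi(\Sigma))$.
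\end{proof}

\section{Proof of Theorem \ref{thm:both}}
\label{sec:both}

From now on $Z=p\cp\#q\cpbar$ is as in Theorem \ref{thm:main}. Its intersection form is odd, so all characteristic classes are nonzero. By Wall \cite{Wall}, every automorphism of this form is induced by a diffeomorphism.

We need symplectic manifolds of signature close to zero which become standard after one connected sum with $\cp$. Braungardt and Kotschick provide these.

\begin{theorem}[\cite{BrK}]
\label{thm:geography}
For each $\epsilon>0$ there is a constant $c(\epsilon)$ with the following property. Every pair of positive integers $(x,y)$ with $y\leq(9-\epsilon)x-c(\epsilon)$ equals $(\chi_h,c_1^2)$ for a closed, simply connected symplectic $4$-manifold $X$ such that $X\#\cp$ is diffeomorphic to a connected sum of copies of $\cp$ and $\cpbar$.
\end{theorem}

The next lemma is the construction of \cite{Ruberman}, in the form given in \cite{BK-gluing}.

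\begin{lemma}
\label{lem:seed}
There are $h,h'\in\calt(Z)$ such that $\calb(h)$ and $\calbbar(h')$ are nonempty.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in $p$ and $q$, so it suffices to find $h$. Apply Theorem \ref{thm:geography} with $\epsilon=\frac16$ and $(x,y)=(\frac{p}{2},\,5p-q+1)$. The required inequality is
\[ q\geq\tfrac{7}{12}p+1+c(\tfrac16), \]
and it holds for large $p$ because $q\geq\frac23p$. The resulting manifold has $b^+=p-1$ and $b^-=q-2$. Let $X$ be its symplectic blowup at one point, and let $X_0=(p-1)\cp\#(q-1)\cpbar$.

Neither $X$ nor $X_0$ is spin, so summing either of them with $S^2\times S^2$ is the same as summing it with $\cp\#\cpbar$ \cite{Wall}. Hence
\[ X\#(S^2\times S^2)\cong Z\cong X_0\#(S^2\times S^2). \]
The forms of $X$ and $X_0$ are isomorphic, being odd and indefinite of the same rank and signature. By Wall's theorem we can therefore choose these identifications so that the two copies of $H^2(S^2\times S^2;\zz)$ coincide in $H^2(Z;\zz)$.

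The diffeomorphisms $\id_X\#\rho$ and $\id_{X_0}\#\rho$ now act identically on cohomology, so
\[ h=(\id_X\#\rho)\circ(\id_{X_0}\#\rho)^{-1} \]
belongs to $\calt(Z)$. The canonical class $K_X$ satisfies $d(K_X)=0$ and $SW_X(K_X)=\pm1$ \cite{Taubes}. The invariants of $X_0$ all vanish, since it is a connected sum of two manifolds with $b^+>0$. Theorem \ref{thm:gluing} and additivity give $SW(h,K_X)=1$.
\end{proof}

We will multiply conjugates of $h$ and $h'$ together. The following lemma lets us do so without any cancellation among their basic classes.

\begin{lemma}
\label{lem:move}
Let $A\subset H^2(Z;\zz)$ be a finite set of nonzero classes, let $\alpha\in H_2(Z;\zz)$ be nonzero, and let $N\geq0$. There is an orientation-preserving diffeomorphism $\phi$ such that $|K\cdot\alpha|>N$ for all $K\in\phi_*A$. In particular, $\phi_*A$ can be made disjoint from any given finite set.
\end{lemma}

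\begin{proof}
We identify $H^2$ with $H_2$ by Poincar\'e duality. The isotropic cone of the intersection form is an irreducible quadric whose rational points are Zariski dense in it, so they do not lie in a finite union of hyperplanes. We can thus find an integral class $u$ with $u^2=0$ which pairs nontrivially with $\alpha$ and with every element of $A$. Choose $v\in u^\perp$ with $v^2$ even and nonzero. For each integer $k$, the formula
\[ e_k(x)=x+k(x\cdot u)v-k(x\cdot v)u-\tfrac12k^2v^2(x\cdot u)u \]
defines an automorphism of the intersection form. If $x\in A$, then $e_k(x)\cdot\alpha$ is a quadratic polynomial in $k$ with leading coefficient $-\frac12v^2(x\cdot u)(u\cdot\alpha)\neq0$. We take $\phi$ to be a diffeomorphism inducing $e_k$ for large $k$.

For the last claim, let $N$ be the maximum of $|K\cdot\alpha|$ over the given finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
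Say that a nonzero class $\alpha$ is \emph{short} for $f\in\calt(Z)$ if $|K\cdot\alpha|\leq N$ for all $K\in\calb(f)$. Given such an $\alpha$, choose $\phi$ by applying Lemma \ref{lem:move} to $A=\calb(h)$, and replace $f$ with $f\phi h\phi^{-1}$. The set $\phi_*\calb(h)$ is disjoint from $\calb(f)$, because $\alpha$ is short. By \eqref{eq:additive}, all the old basic classes survive and we gain one with $|K\cdot\alpha|>N$. So $\alpha$ is no longer short, and no new short classes appear.

We start with $f=\id$. As long as $\calb(f)$ fails to span $H^2(Z;\qq)$, we perform this operation on a nonzero class annihilated by $\calb(f)$, which enlarges the span. Once $\calb(f)$ spans, there are only finitely many short classes, and we remove them one at a time.

If now $\calbbar(f)\neq\emptyset$, then we are done. Otherwise, use Lemma \ref{lem:move} to find $\phi$ with $\phi_*\calb(h')\cap\calb(f)=\emptyset$, and replace $f$ with $f\phi h'\phi^{-1}$. This keeps all of $\calb(f)$, and it changes $\calbbar(f)$ to the nonempty set $\phi_*\calbbar(h')$.
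\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $f_0=\id$, and suppose that $f_0,\dots,f_{j-1}$ have been chosen. Take $f_j$ from Theorem \ref{thm:both} with $N=2j$. The conclusion of that theorem is invariant under conjugation. By Lemma \ref{lem:move} we may therefore assume that $\calb(f_j)\cup\calbbar(f_j)$ is disjoint from $\calb(f_i)\cup\calbbar(f_i)$ for every $i<j$.

Isotope each $f_j$ to be the identity near the ball $Z\smallsetminus\zc$. Since it acts trivially on homology, it is topologically isotopic to the identity by work of Perron and Quinn \cite{Perron,Quinn,GGHKP}. The isotopy can be taken relative to $\partial\zc\cong S^3$ by Orson and Powell \cite{OP}.

Now let $\Sigma$ be essential, and suppose that $f_i(\Sigma)$ is smoothly isotopic to $f_j(\Sigma)$ with $i<j$. Then $f=f_i^{-1}f_j$ preserves the isotopy class of $\Sigma$. By \eqref{eq:additive} and our disjointness assumption,
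\[ \calb(f)\supset\calb(f_j),\qquad \calbbar(f)\supset\calbbar(f_j)\neq\emptyset. \]
Choose $K\in\calb(f)$ with $|K\cdot\Sigma|>2j$, and any $L\in\calbbar(f)$. Theorem \ref{thm:adjunction} with $g=f$ gives $2j<\max(0,-2\chi(\Sigma))$, or equivalently $-\chi(\Sigma)>j$. \qed

\begin{proof}[Proof of Corollary \ref{cor:traces}]
Suppose that $f$ is isotopic to $f_1$ and is the identity on an essential knot trace. Conjugating by a diffeomorphism isotopic to the identity, we may assume that the closure of $Z\smallsetminus\zc$ is a slightly smaller concentric ball in the $0$-handle of this trace. The core of the $2$-handle, extended radially, is an essential disk $D\subset\zc$ fixed by $f$. Since $f$ has the same basic classes as $f_1$, Theorem \ref{thm:adjunction} says that $K\cdot D=0$ for all $K\in\calb(f_1)$. This contradicts the choice of $f_1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also gives a uniform lower bound on stabilization distance. Let $D$ be an essential disk, and add $k$ trivial handles to it inside a collar on which $f_i$ and $f_j$ are the identity. The result has $-\chi=2k-1$. So for $i<j$ the disks $f_i(D)$ and $f_j(D)$ remain smoothly distinct after $k$ such stabilizations whenever $2k-1\leq j$, no matter which knot they bound.
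\end{remark}

\begin{remark}
We end by describing what our construction lacks in the closed case. Theorem \ref{thm:geography} shows that $Z$ contains a sphere $S_+$ of square $1$ whose blowdown is symplectic. It also gives a sphere $S_-$ of square $-1$ whose blowdown is symplectic for the reversed orientation.

Suppose that $S_+$ and $S_-$ could be chosen disjoint, and let $M$ be the result of blowing down both. By the blowup formula \cite{FS} and \cite{Taubes}, the simply connected manifold $M$ would have an odd Seiberg--Witten invariant for each orientation. Since $b^\pm(M)\equiv3\pmod4$, Yasui's argument \cite{Yasui} would then show that every handle decomposition of $M$ has $1$-handles. We do not know whether the two spheres can be made disjoint. In Section \ref{sec:both} we avoided the issue by composing one construction with the other, and we know of no such operation on closed manifolds.
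\end{remark}

\end{document}
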